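\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{times}

\begin{document}

\title{Exact threshold of speckle instability in transversally scattering Kerr media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Speckle instability has been observed for light scattered through small angles in a slow Kerr medium backed by a reflector. It was interpreted with a criterion for diffusive media, according to which the threshold vanishes with the mean free path. We solve a model of the small-angle geometry, made of $M$ Kerr sheets, random mode mixers and a mirror of reflectivity $R$. In the limit of many modes we obtain the exact threshold at every optical thickness $M$. It does not vanish for strong scattering: after an initial drop, it rises again and saturates. Two mechanisms compete. Incoherent oscillation requires a nonlinear phase that grows as $\ln M/(1+R)$, and its angular frequency tends to the inverse response time. Self-pumped phase conjugation has a finite limiting threshold and a ladder of onset frequencies $\Omega_1/m$. For strong scattering we also prove that the stationary speckle is unique, and we give oscillating states in closed form.
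\end{abstract}

\maketitle

Coherent light that has been scattered many times forms a speckle pattern. When the refractive index depends on intensity, this pattern is written into the medium and scatters the light that produced it. Such feedback was predicted to destroy the uniqueness and the stability of the stationary speckle \cite{Spivak,SM}. For a diffusive sample of size $L$ and mean free path $\ell$, the Langevin theory places the onset at $\Delta n^2(L/\ell)^2(k\ell+L/\ell)\simeq1$ and at vanishing frequency, where $\Delta n$ is the nonlinear index change and $k$ the wave number \cite{Skipetrov04}. Simulations of nonlinear point scatterers give another scaling, but again a threshold that falls as scattering gets stronger \cite{Gremaud}. Bortolozzo, Residori and Sebbah observed the instability in a liquid crystal cell \cite{BRS}. Their speckle spots oscillated with unrelated phases, at a frequency close to the inverse response time $1/\tau$, and subharmonics appeared at higher intensity. The threshold was lower for the shorter of two mean free paths, which was taken to confirm the diffusive criterion. In that cell, however, light does not diffuse in three dimensions. It is scattered transversally on its way to a reflecting interface and back. We know of no calculation of the threshold for this geometry.

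In this Letter, we calculate it for a random-matrix model, at every optical thickness. We find that the diffusive criterion does not carry over: a few scattering events lower the threshold, but many raise it, up to a limit that depends only on the reflectivity. That limit is set by a mechanism absent from the theories above, the spontaneous generation of the phase conjugate of the input beam. We first take the number of modes to infinity at fixed thickness. We then take the limits in the opposite order, which confirms the limiting threshold and gives oscillating states of finite amplitude.

The field has $N$ transverse modes, which we identify with pixels $x$. The sample is cut into $M\sim L/\ell$ slices. Slice $j$ consists of a thin Kerr sheet followed by a lossless mixer $U_j$, and one more mixer $U_0$ stands at the entrance. The mixers are independent Haar-distributed unitary matrices, as in models of strongly coupled fibers \cite{HoKahn}. By reciprocity, the returning light sees $U_j^T$. The last mixer is followed by a mirror of reflectivity $0<R<1$. We write the forward and backward fields as $F$ and $\sqrt R\,G$, so that $G=F$ at the mirror. They are normalized by $\langle|F|^2\rangle=\langle|G|^2\rangle=1$, where brackets denote the average over pixels. Sheet $j$ multiplies both fields by $e^{i\theta_j(x)}$, with
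\begin{equation}
\tau\partial_t\theta_j+\theta_j=\varphi\left(|F_j|^2+R|G_j|^2\right).
\label{model}
\end{equation}
As in the usual Kerr slice model \cite{Firth}, we neglect the transit time and the half-wavelength grating. The control parameter is the one-way nonlinear phase $\Phi=M\varphi$, which corresponds to $kL\Delta n$. We take $\Phi>0$, since a change of sign amounts to conjugating all fields. At fixed $L$, the diffusive criterion would give a threshold $\Phi_c\to0$ as $M\to\infty$.

We label stationary states by the field $F_L$ at the mirror. This is the fixed-output ensemble of nonlinear scattering theory \cite{Devillard}. We take $F_L^TF_L=0$, as holds for a typical speckle to relative order $N^{-1/2}$. Let $V_j$ be the stationary propagator that takes the forward field from the mirror back to the far side of sheet $j$. Then
\begin{equation}
\begin{gathered}
F_j=V_jF_L,\qquad G_j=\bar V_jF_L,\\
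V_M=U_M^\dagger,\qquad V_j=U_j^\dagger e^{-i\theta_{j+1}}V_{j+1},
\end{gathered}
\label{stationary}
\end{equation}
where the bar denotes complex conjugation. The phase $\theta_{j+1}$ is fixed by $V_{j+1}$, and $U_j$ is independent of everything closer to the mirror. The $V_j$ are therefore independent Haar matrices, whatever the nonlinearity. For large $N$, the $F_j$ and $G_j$ are independent circular Gaussian speckles.

A small change $\xi_j$ of the phases generates four waves, $a_\alpha=(\delta F,\delta\bar F,\delta G,\delta\bar G)$. We associate with them the carriers $E_\alpha=(F,\bar F,G,\bar G)$, the signs $\sigma_\alpha=(1,-1,1,-1)$ and the weights $R_\alpha=(1,1,R,R)$. The conjugate partner of wave $\alpha$ is called $\bar\alpha$. Each sheet adds $i\sigma_\alpha E_\alpha\xi$ to wave $\alpha$, and Eq.~(\ref{model}) gives
\begin{equation}
\tau\partial_t\xi+\xi=\varphi\sum_\beta R_\beta\bar E_\beta a_\beta\equiv K\xi ,
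\label{linear}
\end{equation}
with $a_\beta$ the waves arriving at the sheet. A wave $\alpha$ leaving sheet $j$ reaches sheet $k$ as a wave $\beta$, either directly ($\beta=\alpha$) or by way of the mirror ($1\to3$, $2\to4$). In both cases it is multiplied by $V_k^{(\beta)}V_j^{(\alpha)\dagger}$, where $V^{(1)}=V^{(4)}=V$ and $V^{(2)}=V^{(3)}=\bar V$. Without a mirror, $K$ is strictly triangular in the sheet index, and every growth exponent equals $-1/\tau$. Small-angle scattering alone thus causes no instability, at any intensity.

We follow the mean square $\sum_j\langle|\xi_j(t)|^2\rangle$ of a perturbation that is initially a polynomial in the local stationary fields and in an independent white noise. As in the mean-field theory of random networks \cite{SCS}, the limit $N\to\infty$ precedes $t\to\infty$. We take it in each term of the power series in $t$, and the resulting series converges for all $t$. The state is called stable if every such perturbation decays exponentially, and unstable if one grows exponentially. We shall show that it is stable for $\Phi<\Phi_c$ and unstable for $\Phi>\Phi_c$, where
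\begin{equation}
\Phi_c=\min(\Phi_{\rm inc},\Phi_{\rm pc}).
\label{main}
\end{equation}
The incoherent threshold $\Phi_{\rm inc}$ and the phase-conjugation threshold $\Phi_{\rm pc}$ are given by Eqs.~(\ref{inc}) and (\ref{pc}) below.

The two mechanisms separate when we condition on the stationary speckles. By Eq.~(\ref{stationary}), $V_j$ sends the plane spanned by $F_L,\bar F_L$ onto the plane spanned by $F_j,\bar G_j$. On the orthogonal complement it remains Haar distributed:
\begin{equation}
V_j=\frac{F_jF_L^\dagger+\bar G_jF_L^T}{N}+\iota_jW_j\iota^T .
\label{split}
\end{equation}
Here $\iota_j$ and $\iota$ are fixed isometries from $\mathbf C^{N-2}$ onto the complements of the two planes, $\iota$ is real, and the $W_j$ are independent Haar matrices. Every propagator splits into a part within the planes and a part orthogonal to them, and so does $K=K_\parallel+K_\perp$.

We need one property of Haar matrices. Call $W_j$, $\bar W_j$ and their inverses letters. Call a product of letters and fixed matrices reduced if it contains a letter and if, wherever a letter is followed by its own inverse, the matrix between them is traceless. The normalized trace of a reduced product vanishes as $N\to\infty$. This is asymptotic freeness \cite{Voiculescu}, which still holds when the conjugates are included \cite{MingoPopa}. Matrix elements between fixed unit vectors vanish as well. Indeed, in the Weingarten expansion \cite{CollinsSniady} of the averaged product, the terms of order one are the planar terms. They cancel, because their trace against any fixed matrix vanishes by freeness. The other terms are $O(1/N)$, and fluctuations are $O(N^{-1/2})$ by concentration of the Haar measure. The norms of our fixed matrices grow only as powers of $\ln N$, which does not affect the conclusion.

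For a time dependence $e^{\lambda t}$, set $\chi=1/(1+\lambda\tau)$ and $w=i\varphi\chi$. A sheet converts wave $\beta$ into wave $\alpha$ with amplitude $\delta_{\alpha\beta}+w\sigma_\alpha R_\beta E_\alpha\bar E_\beta$. We write $E_\alpha\bar E_\beta=\delta_{\alpha\beta}+X_{\alpha\beta}$, and Gaussian statistics give
\begin{equation}
\langle X_{\alpha\beta}\rangle=0,\qquad
\langle\bar X_{\alpha\beta}X_{\alpha\beta'}\rangle=\delta_{\beta\beta'}(1+\delta_{\beta\bar\alpha}).
\label{moments}
\end{equation}
The expansion of $(1-\chi K_\perp)^{-1}$ is then a sum over paths. A path runs from a source sheet to a detection sheet through a sequence of events $X_{\alpha\beta}$. Between events, the wave is multiplied by $1+\sigma_\alpha R_\alpha w$ at each sheet that it crosses. Each leg contributes two letters $W_k^{(\beta)}W_j^{(\alpha)\dagger}$. They never cancel, because either $k\ne j$ or the mirror has exchanged $W$ and $\bar W$. Every path is therefore a reduced product. Since $K_\parallel$ only takes scalar products with fixed vectors, it gives zero in the limit when it acts after a path. The Laplace transform of the perturbation factorizes:
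\begin{equation}
\hat\xi(\lambda)=\tau\chi\,(1-\chi K_\perp)^{-1}(1-\chi K_\parallel)^{-1}\xi(0).
\label{factor}
\end{equation}

Different paths are orthogonal. To see this, form the scalar product of two paths and simplify it from the detection end. There the factor $E_\beta\bar E_{\beta'}$ appears. Its traceless part leaves a reduced product, so only its mean $\delta_{\beta\beta'}$ survives. The last legs must then cancel. This requires the same departure sheet and the same departure type, since the two types that can arrive as $\beta$ carry different letters. Next comes $\bar X_{\alpha\beta}X_{\alpha\beta'}$, of which only the mean (\ref{moments}) survives, and the argument repeats. If one path ends before the other, a reduced product is left over. The number and the weights of paths grow at most exponentially with their order in $\varphi$, which proves the convergence of the series in $t$.

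By orthogonality, powers add along paths. If powers $P_\beta$ arrive at a sheet, the powers leaving it are
\begin{equation}
P_\alpha^{\rm out}=|1+\sigma_\alpha R_\alpha w|^2P_\alpha
+|w|^2\sum_\beta(1+\delta_{\beta\bar\alpha})R_\beta^2P_\beta .
\label{balance}
\end{equation}
The boundary conditions are $P_1=P_2=0$ at the entrance, and $P_3=P_1$, $P_4=P_2$ at the mirror. Sending each outgoing power to the next sheet defines a nonnegative $4M\times4M$ matrix $T(w)$, whose spectral radius we call $r(w)$. The mean square of $\hat\xi$ is obtained by applying $\sum_nT^n$ to the source powers. It is finite if $r<1$, and for a white-noise source it is infinite if $r\ge1$. We define
\begin{equation}
\Phi_{\rm inc}=\min\left\{\Phi:\ \max_\Omega\, r\!\left(\frac{i\Phi/M}{1+i\Omega\tau}\right)\ge1\right\}.
\label{inc}
\end{equation}
The half-plane ${\rm Re}\,\lambda\ge0$ maps onto the disk $|\chi-\frac12|\le\frac12$. The corresponding disks in the $w$ plane touch at the origin and are nested as $\Phi$ increases. For $\Phi<\Phi_{\rm inc}$, we thus have $r<1$ on the whole disk, and the path sum is analytic in a neighborhood of it. Inverting the Laplace transform then gives exponential decay, provided that the last factor of Eq.~(\ref{factor}) has no pole in the disk. For $\Phi>\Phi_{\rm inc}$, we have $r\ge1$ at some $\lambda_0$ with ${\rm Re}\,\lambda_0>0$. White noise must then have a growth rate of at least ${\rm Re}\,\lambda_0$. Otherwise $\hat\xi(\lambda_0)$ would have a finite norm and, by analytic continuation, the same components along the orthogonal paths, which is impossible.

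It remains to find the poles due to $K_\parallel$. Within the planes, propagation simply transports the patterns $F,\bar G$ forward and $G,\bar F$ backward. The mirror turns $F$ into $G$ and $\bar G$ into $\bar F$. The projection of the emitted wave $i\xi F$ on $F$ is a uniform phase shift, which changes no intensity. Its projection on $\bar G$ is $i\nu$, with $\nu=\langle FG\xi\rangle$. Likewise, $i\xi G$ has the projection $i\nu$ on $\bar F$. Apart from uniform phases, sheet $j$ therefore receives
\[
\delta F_j=i\bar G_j\sum_{k<j}\nu_k,\qquad
\delta G_j=i\bar F_j\Big(\sum_k\nu_k+\sum_{k>j}\nu_k\Big).
\]
Both waves write the same grating $\bar F_j\bar G_j$. Using $\langle|FG|^2\rangle=1$ and $\langle F^2G^2\rangle=0$, we obtain the closed system
\begin{equation}
\tau\partial_t\nu_j+\nu_j=i\varphi\Big[(1+R)\sum_{k<j}\nu_k+R\nu_j+2R\sum_{k>j}\nu_k\Big].
\label{grating}
\end{equation}
Let $\mu$ be an eigenvalue of the matrix in brackets. Subtracting consecutive rows gives $\nu_{j+1}=q\nu_j$ with $q=(\mu+1)/(\mu+R)$. The first and last rows read $(\mu+R)\nu_1=2R\sum_k\nu_k$ and $(\mu+1)\nu_M=(1+R)\sum_k\nu_k$. Hence $q^M=e^\Lambda$, and the $M$ exponents are
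\begin{equation}
\begin{gathered}
\lambda_m\tau=-1+i\varphi\left[\frac{1-R}{e^{(\Lambda+2\pi im)/M}-1}-R\right],\\
\Lambda=\ln\frac{1+R}{2R}.
\end{gathered}
\label{exponents}
\end{equation}
The first one to cross the imaginary axis does so at
\begin{equation}
\Phi_{\rm pc}=\min_{1\le m<M/2}\frac{2M\left[\cosh(\Lambda/M)-\cos(2\pi m/M)\right]}{(1-R)\sin(2\pi m/M)},
\label{pc}
\end{equation}
with $\Phi_{\rm pc}=\infty$ for $M\le2$. Above this value, an initial grating grows exponentially. This completes the derivation of Eq.~(\ref{main}).

We now examine how the threshold depends on the amount of scattering. For one sheet, Eq.~(\ref{balance}) gives the condition $2R^2|w|^2=1$, so $\Phi_c=1/(\sqrt2R)$, with onset at $\Omega=0$. For any $M$, setting $\Omega=0$ gives an upper bound on $\Phi_c$. In that case $P_1=P_2$ and $P_3=P_4$. Let $R^2Q_j$ be the ratio of the forward power entering sheet $j$ to the backward power leaving it. Then $Q_1=0$,
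\[
Q_{j+1}=2\varphi^2+\frac{(1+4\varphi^2)(1+4R^2\varphi^2)\,Q_j}{1-2R^2\varphi^2Q_j},
\]
and the mirror requires $R^2Q_{M+1}=1$. For the reflectivity $R=0.22$ of Ref.~\cite{BRS}, we get $\Phi_c=3.21$ for $M=1$. The bounds for $M=2$ and $M=3$ are $2.09$ and $2.14$. Scattering at first favors the instability.

The trend is reversed at large $M$. Let $r'$ be the spectral radius of the matrix that carries power from one event $X$ to the next. It sums the same positive series, so $r'<1$ if and only if $r<1$. Put $u=M|{\rm Re}\,w|=\Phi|\Omega|\tau/(1+\Omega^2\tau^2)$. A leg has at most $2M$ possible ends and a gain of at most $\exp[2(1+R)u+2M|w|^2]$. The event that ends it has total weight at most $5|w|^2$. Therefore
\begin{equation}
r'\le10\,\frac{\Phi^2}{M}\exp\left[2(1+R)u+\frac{2\Phi^2}{M}\right].
\label{upper}
\end{equation}
For a lower bound, take $\Omega\tau=1$ and $1\le\Phi\ll\sqrt M$. Keep only the legs that leave one of the first $M/\Phi$ sheets as wave 1, and return to one of them as wave 3, to be converted into wave 1. Each has weight at least $bR^2|w|^2e^{(1+R)\Phi}$, with $b>0$ a numerical constant. Hence
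\begin{equation}
r'\ge b'R^2\,\frac{\Phi}{M}\,e^{(1+R)\Phi},
\label{lower}
\end{equation}
with another such constant $b'$. Since $2u\le\Phi$, the two bounds give
\begin{equation}
\Phi_{\rm inc}=\frac{\ln M+O(\ln\ln M)}{1+R},\qquad |\Omega|\tau\to1 .
\label{log}
\end{equation}
The frequency follows because Eq.~(\ref{upper}) forces $2u/\Phi\to1$ at threshold. In contrast, Eqs.~(\ref{exponents}) and (\ref{pc}) have finite limits as $M\to\infty$. Mode $m$ becomes unstable at
\begin{equation}
\Phi_m=\frac{4\pi^2m^2+\Lambda^2}{2\pi m(1-R)},\qquad \Omega_m\tau=\frac{\Lambda}{2\pi m}.
\label{ladder}
\end{equation}
Thus $\Phi_c\to\Phi_\infty=\min_m\Phi_m$, which is $\Phi_1$ for $R>10^{-3}$. For $R=0.22$, $\Phi_\infty=8.27$ and $\Omega_1\tau=0.162$. The limiting threshold is more than twice that of a single sheet.

We next fix $N$ and the input beam, and let $M\to\infty$ first. This uses neither the fixed-output ensemble nor a series in $t$. Let $V^0_j$ be the passive propagator from the entrance to sheet $j$, with $j=M+1$ denoting the mirror. These are again independent Haar matrices. Write $F_j=\sqrt NV^0_jf$ and $\bar G_j=\sqrt NV^0_jc$, with unit vectors $f$ and $c$. Then $\theta_j=\varphi N\,{\rm diag}(V^0_j\rho V_j^{0\dagger})$, where the matrix $\rho$ relaxes toward $ff^\dagger+Rcc^\dagger$. From one side of the sheet to the other, $f$ and $c$ are both multiplied by $\exp(iV_j^{0\dagger}\theta_jV^0_j)$. The Haar average of $V^\dagger{\rm diag}(V\rho V^\dagger)V$ is $(\rho+{\rm tr}\rho)/(N+1)$, as in the derivation of multimode Manakov equations \cite{Mecozzi}. With $z=j/M$, and dropping the uniform phase due to ${\rm tr}\rho$, the averaged equations are
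\begin{equation}
\begin{gathered}
\partial_zf=i\kappa\rho f,\qquad\partial_zc=i\kappa\rho c,\\
\tau\partial_t\rho+\rho=ff^\dagger+Rcc^\dagger,\\
f(0)=f_0,\qquad c(1)=Jf(1).
\end{gathered}
\label{averaged}
\end{equation}
Here $\kappa=\Phi N/(N+1)$, and $Jv=V_{M+1}^{0\dagger}\bar V^0_{M+1}\bar v$ defines an antiunitary map with $J^2=1$. For stationary states and their normal modes, crossing the stack amounts to composing $M$ independent smooth maps, each within $O(1/M)$ of the identity. By the law of large numbers, this composition and its derivatives converge to the flow of Eq.~(\ref{averaged}), uniformly for bounded data and bounded $\chi$. The overlap $s=f_0^\dagger Jf_0$ has mean square $2/(N+1)$, so we start with $s=0$.

In a stationary state, $\rho$ is independent of $z$. Its range is invariant under $J$ and contains $f_0$, so it is the plane spanned by $f_0$ and $Jf_0$. In this plane we represent $f$, $c$ and $\rho$ by Bloch vectors $\mathbf f$, $\mathbf c$ and $\mathbf n$:
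\begin{equation}
\begin{gathered}
\partial_z\mathbf f=-\kappa\,\mathbf n\times\mathbf f,\qquad
\partial_z\mathbf c=-\kappa\,\mathbf n\times\mathbf c,\\
\tau\partial_t\mathbf n+\mathbf n=\mathbf p\equiv\mathbf f+R\mathbf c .
\end{gathered}
\label{bloch}
\end{equation}
The input is the north pole, and $J$ is the reflection in the equator. Let $\gamma$ be the polar angle of $\mathbf f$ at the mirror. In a stationary state, $\mathbf p$ and $\mathbf f\cdot\mathbf p$ are constant. Evaluating the latter at both ends gives $(1-R)\cos\gamma=1-R\cos2\gamma$. The left side is at most $1-R$ and the right side is at least $1-R$, so $\gamma=0$. The stationary state is unique.

For its stability, write $f_+=\mathbf f_1+i\mathbf f_2$, and similarly for the other vectors. To first order, $n_+=\chi p_+$ and
\begin{gather*}
\partial_zp_+=-i\kappa(1-R)(1-\chi)\,p_+,\\
\partial_z(f_++c_+)=-i\kappa(1-R)(f_++c_+).
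\end{gather*}
The ratio $p_+/(f_++c_+)$ must equal $R$ at the entrance and $(1+R)/2$ at the mirror. The normal modes thus satisfy
\begin{equation}
e^{i\kappa(1-R)\chi}=\frac{1+R}{2R},
\label{char}
\end{equation}
or the same equation with $i\to-i$. This reproduces Eq.~(\ref{ladder}), with $\kappa$ in place of $\Phi$. A component of $\delta f$ orthogonal to the plane obeys a homogeneous equation with zero initial value. It vanishes, and by the mirror condition so does that of $\delta c$.

These conclusions persist for small $s$ and large $M$. The value $\chi=1$ never solves Eq.~(\ref{char}), so the stationary state is nondegenerate. It therefore persists, and it stays unique because the set of mirror fields is compact. By Hurwitz's theorem, the characteristic determinant retains its zeros inside the disk $|\chi-\frac12|\le\frac12$, or their absence from the closed disk. The required smallness of $s$ does not depend on $N$, because all directions orthogonal to the plane obey the same equations. We conclude that, with probability tending to one as $M\to\infty$ and then $N\to\infty$, a given input has exactly one stationary speckle. It is linearly stable for $\Phi<\Phi_\infty$. For $\Phi>\Phi_\infty$, it has a pair of growing oscillatory modes, and no stable stationary state exists.

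Equations (\ref{bloch}) also have exact periodic solutions. We take $s=0$ and let all vectors rotate about the polar axis at a rate $\Omega$. Then $n_3=p_3$ and $n_+=\chi p_+$, with $\chi=1/(1+i\Omega\tau)$. The length $p=|\mathbf p|$ is independent of $z$, and the polar angle $\Theta$ and azimuth $\psi$ of $\mathbf p$ obey
\begin{gather*}
\partial_z\ln\tan(\Theta/2)=-\kappa p\,{\rm Im}\,\chi,\\
\partial_z\psi=-\kappa p\,(1-{\rm Re}\,\chi)\cos\Theta .
\end{gather*}
The vectors $\mathbf f$ and $\mathbf c$ move with $\mathbf p$ as a rigid body. Relative to the meridian of $\mathbf p$, this body twists about $\mathbf p$ at the constant rate
\[
-\kappa\,\mathbf n\cdot\mathbf p/p-\cos\Theta\,\partial_z\psi=-\kappa p\,{\rm Re}\,\chi .
\]
For $0<\gamma<\pi/2$, the mirror condition gives
\[
p^2=(1-R)^2+4R\sin^2\gamma,\qquad\tan\Theta_1=\frac{1+R}{1-R}\tan\gamma,
\]
where $\Theta_1=\Theta(1)$. At the mirror, $\mathbf f$ lies on the meridian, at an angle $\Theta_1-\gamma$ north of $\mathbf p$. It is therefore at the pole for $z=0$ if the total twist is $2\pi m$ and $\Theta(0)=\Theta_1-\gamma$. These two conditions read
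\begin{equation}
\begin{gathered}
\kappa=\frac{4\pi^2m^2+\Lambda_\gamma^2}{2\pi mp},\qquad\Omega\tau=\frac{\Lambda_\gamma}{2\pi m},\\
\Lambda_\gamma=\ln\frac{\tan(\Theta_1/2)}{\tan[(\Theta_1-\gamma)/2]} .
\end{gathered}
\label{periodic}
\end{equation}
Each branch starts from the values (\ref{ladder}) at $\gamma=0$ and extends to $\kappa=\infty$ as $\gamma\to\pi/2$. For $R=0.22$, $m=1$ and $\gamma=1$, one finds $\kappa=6.2$. Oscillating states thus exist even below the linear threshold.

The angle between $\mathbf f$ and $\mathbf c$ is $\pi-2\gamma$ at every depth. Up to an overall phase and a choice of time origin, the light leaving the sample is therefore
\begin{equation}
G_{\rm out}=\cos\gamma\;G^{0}+\sin\gamma\;e^{i\Omega t}\,\bar F_{\rm in},
\label{output}
\end{equation}
where $F_{\rm in}$ is the input beam and $G^0$ is the speckle reflected by the passive sample. A fraction $\sin^2\gamma$ of the light returns as a frequency-shifted phase conjugate of the input. Each pixel oscillates with amplitude $\sin2\gamma\,|G^0F_{\rm in}|$ and with its own random phase $\arg(G^0F_{\rm in})$. The modulation cancels in the total power.

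The two thresholds have simple interpretations. The factor $e^{(1+R)\Phi}$ in Eq.~(\ref{lower}) is the round-trip gain of two-wave mixing in a relaxing Kerr medium \cite{Silberberg}. This is the gain invoked in Ref.~\cite{BRS}, and it selects $\Omega\tau=1$. Gain alone does not produce oscillation, however. The returning light must also be scattered back into the forward direction by the nonlinear gratings. Gratings in different slices add incoherently, with a total efficiency of order $\Phi/M$. Stronger scattering thus weakens the feedback. Only the grating $\bar F\bar G$ escapes this averaging, because reciprocity keeps it phase matched throughout the sample. If the backward wave saw independent mixers, $K_\parallel$ would vanish and only $\Phi_{\rm inc}$ would remain. The coherent mode is closely related to self-pumped conjugation in an external loop. There, exact four-wave mixing solutions \cite{Cronin}, frequency shifts \cite{Fischer} and thresholds for a relaxing local response \cite{Arutyunov} are known, and self-pumped conjugation has been realized with liquid crystals \cite{Antipov,BRH}. Here it arises inside the scattering medium, without a loop, and it bounds the stability of the speckle.

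In conclusion, we have obtained the exact many-mode threshold of speckle instability in a model of transverse scattering with a mirror. It is not monotonic in the optical thickness, and it tends to the finite value $\Phi_\infty$ instead of zero. The samples of Ref.~\cite{BRS} had an estimated 2.2 and 5.5 scattering times per round trip, or $M$ between about 1 and 3. The decrease reported there is consistent with the initial drop found here, and our results predict that it reverses in thicker samples. The comparison is only qualitative. The experimental disorder was invariant along the beam, which we have not treated, and we do not account for the measured frequency. The ladder $\Omega_1/m$ resembles the observed subharmonics, but it takes over only when $\ln M$ is comparable to $(1+R)\Phi_\infty$. A long multimode waveguide is a more natural place to look for it. Two theoretical questions also remain open: the equivalence of the fixed-output and fixed-input ensembles at finite $M$, and the stability of the periodic states (\ref{periodic}).

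\end{document}
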